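# Uniform Weak-Noise Asymptotics of the Stationary and Quasistationary Densities Near a Nascent Cusp

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider planar symmetric double well systems without detailed balance, whose most probable escape path is close to bifurcating. We determine the stationary and quasistationary densities near the saddle with relative error tending to zero. The approximation is uniform on a fixed neighborhood of the saddle and on a fixed parameter interval containing the bifurcation point. It holds for every ratio $\mu>0$ of the eigenvalues at the saddle. From it we derive the diffraction functions of the "nascent cusp," and a joint scaling law in position, noise strength and distance from criticality. The singularity index of the cusp is $\min(\mu/2,1/4)$. The value $(\mu+1)/6$ and the parabolic cylinder boundary layer, predicted by formal asymptotics for $3/4<\mu<3$, turn out to be incorrect.

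## 1. Introduction

In this paper we analyse the probability density of a noise-driven double well system at the onset of a bifurcation of its most probable escape path (MPEP). At that point the WKB approximation fails at the saddle, where its prefactor diverges. Maier and Stein [1] called the singularity a *nascent cusp*, and constructed a formal scaling theory of it.

Their theory applies exactly at criticality, for $3/4<\mu<3$, and only in the transverse far field. It predicts a boundary layer described by parabolic cylinder functions, a factor $|y|^{-1/3}$ along the separatrix, and an anomalous prefactor $\epsilon^{-(\mu+1)/6}$. They left open the other values of $\mu$, the density at the saddle itself, and a joint scaling theory for nearly critical models. They later obtained formal equations of state for the action near criticality [2].

The rigorous results we know of do not reach this situation. Day [5] and Mikami [6] justify WKB asymptotics in regions where the action is smooth. Nectoux [8] has proved the rate formula of Bouchet and Reygner [7] for double wells, using uniform asymptotics of the stationary density. He assumes that $u=-\nabla f+\ell$ with $f$ smooth and $\nabla f\cdot\ell=0$. The prefactor of the density then stays bounded, so a nascent cusp is excluded.

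We shall represent the density as a superposition of wave packets, none of which develops a caustic, and control the error by the maximum principle. Integrating an evolving WKB state over time, in order to pass a hyperbolic point, is an idea of Helffer and Sjöstrand [9]; see also [10]. The difference here is that we need relative errors, for exponentially small positive solutions, at a degenerate escape path.

Section 2 specifies the models, and Section 3 states the results. In Section 4 we carry the density from the attractor to a cross-section near the saddle. In Section 5 we carry it past the saddle. Section 6 derives the scaling laws and compares them with [1, 2]. Section 7 is a discussion.

## 2. Symmetric Double Well Models

### 2.1 Hypotheses

Let $z=(x,y)$ obey $dz=u(z)\,dt+\epsilon^{1/2}dB$. The generator is $L=(\epsilon/2)\Delta+u\cdot\nabla$, with adjoint $L^*$. The action of a path is $\frac12\int|\dot z-u|^2dt$, and the Hamiltonian is $H(z,p)=\frac12|p|^2+u\cdot p$. We write $\nabla^2$ for the Hessian. The letters $c,C$ denote positive constants.

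The drift $u=(u^x,u^y)$ is smooth in $z$ and in a parameter $\alpha$ near $\alpha_c$. The component $u^x$ is odd in $x$ and even in $y$, and $u^y$ has the opposite parities. The zeros of $u$ are the saddle $O=(0,0)$ and the attractors $S=(x_s,0)$, $S'=(-x_s,0)$. As in [1], $v(x)=u^x(x,0)$ and $u_1(x)=\partial_yu^y(x,0)$ do not depend on $\alpha$. We assume $v>0$ on $(0,x_s)$ and, choosing the unit of time,
$$v'(0)=1,\quad u_1(0)=-\mu<0,\quad \nu_x=-v'(x_s)>0,\quad \nu_y=-u_1(x_s)>0 .$$
The action needed to climb the axis from $S$ to $O$ is $W_0=2\int_0^{x_s}v\,dx$. At $\alpha=\alpha_c$, let $\mathcal W(z)$ be the least action from $\{S,S'\}$ to $z$, and $\mathcal V(z)$ the least action from $z$ to $O$. We assume the following.

**(H1)** *Confinement.* There is a smooth family of functions $\Lambda$, even in $x$ and tending to infinity, with $\Delta\Lambda(O)<0$ and
$$-u\cdot\nabla\Lambda\ge c\,(d^2+|\nabla\Lambda|^2),\qquad |\Delta\Lambda|\le C(1-u\cdot\nabla\Lambda),$$
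uniformly in $\alpha$. Here $d$ is the distance to $\{S,S',O\}$.

**(H2)** *Unique MPEP.* $\mathcal W+\mathcal V>W_0$ off the segment $\Sigma=[S',S]$.

**(H3)** *Criticality.* At $\alpha_c$, the solution of the Riccati equation
$$-vw_2'=-w_2^2-2u_1w_2+2v\,\partial_y^2u^x(x,0),\qquad w_2(x_s)=2\nu_y,$$
is finite on $(0,x_s]$ and tends to zero as $x\to0$.

Let $\rho_i$ be the principal eigenfunction of $-L^*$ on the half-disc $\{x>0,\ |z|<R\}$. We impose a Dirichlet condition on the arc, and a Neumann ($i=0$) or Dirichlet ($i=1$) condition on $x=0$. We normalize by $\rho_i(S)=1$, and call the eigenvalue $\lambda_i$. It is at most the Dirichlet eigenvalue of a small fixed disc about $S$, so $\lambda_i\le e^{-c/\epsilon}$ [4, Ch. 6].

All our estimates are uniform in large $R$. They therefore hold for the limits as $R\to\infty$, which are the stationary and quasistationary densities.

### 2.2 Three smooth actions

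By (H3), the unstable manifold of $(S,0)$ in phase space is a graph $p=\nabla W$ over a tube around any segment $\{x_1\le x\le x_s,\ y=0\}$ with $x_1>0$. This holds for $\alpha$ near $\alpha_c$. We take $W(S)=0$. At $\alpha_c$ we have $W_{yy}(x,0)=w_2$, and $W\ge\mathcal W$ because $W$ is the action of a path. The WKB prefactor solves
$$(u+\nabla W)\cdot\nabla K=-(\operatorname{div}u+\tfrac12\Delta W)K,\qquad K(S)=1 .$$

The local stable and unstable manifolds of $(O,0)$ are graphs $p=-\nabla V$ and $p=\nabla W_+$. The functions $V,W_+$ are smooth and even in each variable, and
$$V=x^2\big(1+O(|z|^2)\big),\qquad W_+=\mu y^2\big(1+O(|z|^2)\big).$$
We set
$$w_+(y)=W_+(0,y)=-2\int_0^yu^y(0,y')\,dy',\qquad Q=V+W_+,$$
$$\beta=u-\nabla V,\qquad \beta_+=u+\nabla W_+ .$$
The flow $\phi_t$ of $\beta$ has a stable node at $O$, with rates $1$ and $\mu$.

Only one solution of the Riccati equation tends to zero at the saddle. Hence $w_2=-V_{yy}(x,0)=O(x^2)$ at $\alpha_c$. Define $J$ by $-vJ'=(u_1+w_2)J$ and $J\sim x^\mu$. Along the axis, where $\dot x=-v$, we have $\frac{d}{dt}\log(JK)=w_2/2$. So the limit
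$$K_*=\lim_{x\to0}x^\mu K(x,0)\in(0,\infty)$$
exists at $\alpha_c$.

Near axis points with small $x>0$, put $E=W+V-W_0$. This function vanishes on the axis and satisfies $\beta\cdot\nabla E=-\frac12|\nabla E|^2$. At $\alpha_c$, the ratio $y/J(x)$ is conserved by $\phi_t$ to linear order. Therefore
$$E(x,aJ(x))=\delta a^2+c_4a^4+O\big((\alpha-\alpha_c)^2a^2+|\alpha-\alpha_c|a^4+a^6\big),\tag{1}$$
where $\delta=c_2(\alpha_c-\alpha)$, and $c_2,c_4$ are independent of $x$. By (H2), $c_4\ge0$. For the scaling laws we exclude equality:

**(H4)** $c_4>0$.

### 2.3 The standard model

The standard model of [1] is
$$u=\big(x-x^3-\alpha xy^2,\ -\mu(1+x^2)y\big),\qquad \alpha_c=2\mu(\mu+1).$$
We verify (H1)–(H4) for every $\mu>0$. For (H1), take $\Lambda=-\frac12x^2+\frac14x^4+\frac12\alpha x^2y^2+\frac14y^2$. Then
$$-u\cdot\nabla\Lambda=(u^x)^2+\mu(1+x^2)(\alpha x^2+\tfrac12)y^2,$$
and the required bounds follow.

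Next let $\underline W=\frac12(1-x^2)^2+2\mu x^2y^2$. Direct substitution gives
$$H(z,\nabla\underline W)=2(\alpha-\alpha_c)x^2(1-x^2)y^2+4\mu(2\mu-\alpha)x^2y^4 .\tag{2}$$
At $\alpha_c$ this equals $-8\mu^3x^2y^4$. So $w_2=4\mu x^2$, which is (H3). Moreover, any path from $S$ or $S'$ to $O$ has action
$$\tfrac12+\tfrac12\int|\dot z-u-\nabla\underline W|^2dt+8\mu^3\int x^2y^4dt,$$
and $W_0=\frac12$.

Suppose $\mathcal W(z)+\mathcal V(z)=W_0$. Nearly optimal paths through $z$ stay in a compact set, by (H1). By Gronwall's inequality they converge, on bounded time intervals, to the orbit of $u+\nabla\underline W$ through $z$. This orbit is thus bounded in both time directions and lies in $\{xy=0\}$. On the axes the field is $\dot x=-v$, $\dot y=-\mu y$, whose bounded orbits lie in $\Sigma$. This proves (H2).

Here $J=(x-x^3)^\mu$ and $K(x,0)=x^{-\mu}$. Both $W-\underline W$ and $-V-\underline W$ solve
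$$\tfrac12|\nabla F|^2+(u+\nabla\underline W)\cdot\nabla F=-H(z,\nabla\underline W).$$
So the leading coefficients of $E$ are obtained by integrating minus (2) along $y=aJ(x)$, with $dt=|dx|/v$. In terms of the Beta function,
$$K_*=1,\qquad c_2=\mathrm B(\mu+1,2\mu+1),\qquad c_4=4\mu^3\,\mathrm B(2\mu+1,4\mu)>0 .\tag{3}$$
Also $w_+(y)=\mu y^2$.

## 3. The Nascent Cusp: Statement of Results

We use small radii $r_0\gg r_1\gg r_2\gg r$, chosen in that order and independent of $\epsilon$. Let $\chi_1(x)$ increase smoothly from $0$ to $1$ on $[r_1/2,r_1]$. Let $\chi_2(y)\ge0$ be a smooth cutoff, equal to $1$ near $0$ and supported in $|y|\le r_2$. Put
$$f=-(u^x+W_x)\,\chi_1'\chi_2,\qquad \omega=\frac{fK}{2\pi\epsilon}\sqrt{\det\nabla^2(W_+-W)} .$$
The Hessian here is positive definite. Indeed $W_+-W=Q-E-W_0$, and $\nabla^2E=0$ on the axis at $\alpha_c$.

To each $\xi\in\operatorname{supp}f$ we attach a wave packet $N_te^{-\Theta_t/\epsilon}$, defined by
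$$\partial_t\Theta+H(z,\nabla\Theta)=0,\qquad \partial_tN+(u+\nabla\Theta)\cdot\nabla N=-(\operatorname{div}u+\tfrac12\Delta\Theta)N .$$
Initially $N_0=1$, and $\Theta_0$ is $W_+$ plus the first-order Taylor polynomial of $W-W_+$ at $\xi$. We shall see that the packets remain smooth near $O$ for all time. Define
$$I(z)=\int d\xi\,\omega(\xi)\int_0^\infty N_t(\xi,z)\,e^{-\Theta_t(\xi,z)/\epsilon}dt,\qquad I_i(x,y)=I(x,y)+(-1)^iI(-x,y).$$

**Theorem 1.** *Assume (H1)–(H3). As $\epsilon\to0$, uniformly for $|z|\le r$, $x\ge0$ and $|\alpha-\alpha_c|\le r$,*
$$\rho_0=(1+o(1))\,I_0,\qquad \rho_1=(1+o(1))\,I_1+O\big(\min(x,\epsilon)\log\epsilon^{-1}\big)I_0 .$$

No assumption is made here about the caustics or switching lines in the neighborhood.

To state the scaling law, let the transverse length be
$$\ell(\epsilon)=\epsilon^{1/4+\mu/2}\quad(\mu\le\tfrac12),\qquad \ell(\epsilon)=\epsilon^{3/4-\mu/2}\quad(\tfrac12\le\mu<\tfrac32),$$
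and put $X=x/\epsilon^{1/2}$, $Y=y/\ell(\epsilon)$, $D=\delta/\epsilon^{1/2}$. If $\mu\ge\frac32$, let $\ell$ be any positive function tending to zero, and put $Y=0$. Write
$$\mathcal E(A)=DA^2+c_4A^4,\qquad F_i=e^{2X\sigma}+(-1)^ie^{-2X\sigma}.$$

**Theorem 2.** *Assume (H1)–(H4), and fix $M$. Uniformly for $0<x\le M\epsilon^{1/2}$, $|y|\le M\ell(\epsilon)$ and $|\alpha-\alpha_c|\le M\epsilon^{1/2}$, the ratio of $\rho_i$ to the following expression tends to one:*
$$\frac{K_*}{\sqrt\pi}\,\epsilon^{-\mu/2}e^{-W_0/\epsilon}\int_0^\infty F_i\,\sigma^{-\mu}e^{-\sigma^2-\mathcal E(Y/\sigma^\mu)}d\sigma\qquad(\mu<\tfrac12),\tag{4a}$$
$$\frac{K_*\sqrt\mu}{\pi}\,\epsilon^{-1/4}e^{-W_0/\epsilon}\int_0^\infty\!\!\int_{\mathbb R}F_i\,e^{-\sigma^2-\mu(Y-A\sigma^\mu)^2-\mathcal E(A)}dA\,d\sigma\qquad(\mu=\tfrac12),\tag{4b}$$
$$\frac{K_*\sqrt\mu}{\pi}\,\epsilon^{-1/4}e^{-[W_0+w_+(y)]/\epsilon}\int_0^\infty\!\!\int_{\mathbb R}F_i\,e^{-\sigma^2+2\mu YA\sigma^\mu-\mathcal E(A)}dA\,d\sigma\qquad(\mu>\tfrac12).\tag{4c}$$

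By continuity this also gives $\rho_0(0,y)$. Dividing by $x$ gives the exit flux $(\epsilon/2)\partial_x\rho_1(0,y)$.

All three formulas come from the single phase
$$s^2-2xs+\mu(y-as^\mu)^2+\delta a^2+c_4a^4,\qquad s=\epsilon^{1/2}\sigma,\quad a=\epsilon^{1/4}A .$$
The variable $a$ is the amplitude of the transverse soft mode, and $s$ is the distance a packet has still to travel.

**Theorem 3.** *Assume (H1)–(H4). The physical action $\mathcal W_\alpha(z)=-\lim\epsilon\log\rho_0(z)$ exists on the set of Theorem 1. Let $\mu<\frac32$, and fix $X\ge0$, $Y$, $D$. Let $h\to0$ with $z=(h^{1/2}X,\ell(h)Y)$, $\alpha-\alpha_c=O(h^{1/2})$ and $\delta/h^{1/2}\to D$. Then*
$$\frac{\mathcal W_\alpha(z)-W_0-w_+(y)\mathbf 1_{\mu>1/2}}{h}\longrightarrow\min_{\sigma\ge0,\ A\in\mathbb R}\big[\sigma^2-2X\sigma+\mathcal E(A)+T\big].\tag{5}$$
*Here $T=-2\mu YA\sigma^\mu$ if $\mu>\frac12$, and $T=\mu(Y-A\sigma^\mu)^2$ if $\mu=\frac12$. If $\mu<\frac12$, then $T=0$ and the minimum is constrained by $A\sigma^\mu=Y$.*

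*If instead $\mu\ge\frac32$, then $\mathcal W_{\alpha_c}(0,y)=W_0+w_+(y)$ for all small $y$.*

## 4. Matched Approximations Along the Tube

### 4.1 Negligible sources

Put $U=W_0-\mathcal V$. It is locally Lipschitz, $0\le U\le W_0$, $U(S)=U(S')=0$, and $U=W_0$ on the separatrix. The triangle inequality for least actions gives $H(z,\nabla U)\le0$ almost everywhere at $\alpha_c$.

Let $\Omega$ be the disc $|z|<R$ with the discs of radius $M_0\epsilon^{1/2}$ about $S,S'$ removed. Here $M_0$ is a large constant.

**Lemma 1.** *Given a compact set and $\eta>0$, there is a smooth $\Psi$ with $|\Psi-U|\le\eta$ on that set, such that $g=e^{\Psi/\epsilon}$ satisfies $Lg\le-c_\eta g$ in $\Omega$ for small $\epsilon$ and $|\alpha-\alpha_c|$. The same inequality holds for $g_0=e^{\theta\Lambda/\epsilon}$, if $\theta>0$ is small.*

*Proof.* We have $Lg/g=H(z,\nabla\Psi)/\epsilon+\frac12\Delta\Psi$. By (H1), $H(z,\theta\nabla\Lambda)\le\frac\theta2u\cdot\nabla\Lambda$ for small $\theta$. Hence
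$$Lg_0/g_0\le\tfrac\theta2\,(u\cdot\nabla\Lambda/\epsilon+\Delta\Lambda).$$
This is at most $-c$ where $d\ge M_0\epsilon^{1/2}$. It is also at most $-c$ near $O$, because $\Delta\Lambda(O)<0$.

Now take, at $\alpha_c$,
$$\Psi_0=\min\{\max\{U,\ \theta\Lambda-C,\ \eta/4\},\ W_0-\eta/4\}.$$
Choose $C$ so that $\theta\Lambda\le C$ on the given set and near the equilibria. Then $H(z,\nabla\Psi_0)\le0$ almost everywhere, and $\Psi_0$ is constant near each equilibrium and near infinity.

By convexity of $H$, a fine mollification $\Psi_1$ has $H(z,\nabla\Psi_1)$ below any prescribed positive number, for $\alpha$ near $\alpha_c$. Put $\Psi=(1-\vartheta)\Psi_1+\vartheta\theta\Lambda$ with $\vartheta$ small, fixing $\vartheta$ before the mollification. On the compact support of $\nabla\Psi_1$, convexity gives $H(z,\nabla\Psi)\le-c$. Elsewhere the computation for $g_0$ applies, with $\vartheta\theta$ in place of $\theta$. ∎

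Let $\lambda=\lambda_i$ and $P=-(L^*+\lambda)$. Since $(L+\lambda)g<0$, the operator $P$ obeys the maximum principle in $\Omega$. Its Dirichlet Green operator $\mathcal G$ is therefore positive. Green's formula, applied to $\mathcal G|F|$, gives
$$\int|\mathcal GF|\,g\le C\int|F|\,g .$$

Call a function *negligible* if it is supported in a fixed compact set and bounded by $e^{-(U+c)/\epsilon}$. The letter $\mathfrak n$ denotes any nonnegative negligible function. Taking $\eta$ small, we obtain on any fixed compact set
$$\int(\mathcal G\mathfrak n)\,e^{U/\epsilon}\le e^{-c'/\epsilon}.\tag{6}$$
After rescaling a disc of radius $\epsilon$, the operator $\epsilon P$ is uniformly elliptic with bounded coefficients. Interior estimates then turn (6) into
$$\mathcal G\mathfrak n+|\nabla\mathcal G\mathfrak n|\le e^{-(W_0+c'/2)/\epsilon},\qquad |z|\le2r .\tag{7}$$
The constant $c'$ does not depend on $r$, which is chosen last.

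For $F$ supported in $x\ge0$, put $\mathcal G_iF=\mathcal GF(x,y)+(-1)^i\mathcal GF(-x,y)$. These are the Neumann and Dirichlet Green operators of $\Omega\cap\{x>0\}$, and both are positive.

### 4.2 From the attractor to a cross-section

Testing the equation for $\rho_i$ against $g_0$ gives
$$\int\rho_i\,g_0\le C\,g_0(S)\int_{|z-S|<M_0\sqrt\epsilon}\rho_i .\tag{8}$$
By (H1), $\Lambda-\Lambda(S)\ge c\min(|z-S|^2,1)$ for $x\ge0$. So $\rho_i$ is tight on the scale $\epsilon^{1/2}$ about $S$.

By Harnack's inequality and Schauder estimates, the rescaled densities are precompact. Each limit is a positive integrable stationary solution of the linearized (Ornstein–Uhlenbeck) equation, hence is its Gaussian. With $G=Ke^{-W/\epsilon}$, it follows that
$$\rho_i=(1+o(1))\,G\ \text{ on }|z-S|=M_0\epsilon^{1/2},\qquad \int\rho_i\sim\pi\epsilon\,(\nu_x\nu_y)^{-1/2}.\tag{9}$$

For any smooth $m$, the equations for $W$ and $K$ give
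$$\frac{L^*(mG)}{G}=\frac\epsilon2\Delta m-(u+\nabla W-\epsilon\nabla\log K)\cdot\nabla m+\frac{\epsilon\Delta K}{2K}\,m .$$
In a thin tube, $(u+\nabla W)\cdot\nabla W=\frac12|\nabla W|^2\ge cW$. Put
$$G^\pm=(1\pm\eta_\epsilon)\,(W/\epsilon)^{\pm C_1\epsilon}\,G .$$
With $M_0$ large, and $C_1$ large in terms of any prescribed $C_2$,
$$\mp(L^*+\lambda)G^\pm\ge C_2\,\epsilon\,G^\pm\tag{10}$$
in the part of the tube lying in $\Omega$. By (9) we can choose $\eta_\epsilon\to0$ so that $G^-\le\rho_i\le G^+$ on the small circle about $S$. Note that $G^\pm=(1+o(1))G$.

Let $\chi=\chi_1\chi_2\chi_3$, where $\chi_3(x)$ cuts off just beyond $x_s$. Derivatives of $\chi_2$ and $\chi_3$ are supported off $\Sigma$. There $W-U\ge c$, by (H2) and continuity in $\alpha$, so their contributions are negligible. Hence
$$[L^*,\chi]\,G^\pm=fG+o(1)\mathbf 1_{\mathcal R}G+O(\mathfrak n),$$
where $\mathcal R=[r_1/2-r_2,\ r_1+r_2]\times[-2r_2,2r_2]$. Apply the maximum principle to $\rho_i-\chi G^\pm$. For $0\le x<r_1/8$ we get
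$$|\rho_i-\mathcal G_i(fG)|\le o(1)\,\mathcal G_i(\mathbf 1_{\mathcal R}G)+\mathcal G_i\mathfrak n .\tag{11}$$

To bound the first error term, use a second cutoff $\tilde\chi=\tilde\chi_1\tilde\chi_2\chi_3$ of the same kind. We require $\tilde\chi_1'>0$ and $\tilde\chi_2=1$ on $\mathcal R$. We also require $\tilde\chi_1$ to vanish for $x\le r_1/8$, and to be convex wherever it is at most $\frac12$. Then $\tilde\chi_1''\ge-C\tilde\chi_1$, so (10) absorbs the term $\epsilon\tilde\chi_1''$. This leaves
$$(L^*+\lambda)(\tilde\chi G^-)\ge c\,\mathbf 1_{\mathcal R}G-\mathfrak n .$$
The maximum principle, applied to $\rho_i-\tilde\chi G^-$, now yields
$$\mathcal G_i(\mathbf 1_{\mathcal R}G)\le C\rho_i+\mathcal G_i\mathfrak n .\tag{12}$$

## 5. Wave Packet Asymptotics

### 5.1 The packets at all times

Define $b=b(\xi)$ by $\nabla Q(b)=\nabla Q(\xi)-\nabla E(\xi)$, and set
$$\Xi_0(b,z)=Q(z)-Q(b)-\nabla Q(b)\cdot(z-b),\qquad \gamma(\xi)=E(\xi)-\Xi_0(b,\xi).$$
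Then $b=\xi+O(|\nabla E|)$ and $\gamma=E+O(|\nabla E|^2)$. In particular $\gamma$ has the expansion (1). Substitution shows that
$$\Theta_t=W_0+\gamma-V+\Xi_t,\qquad\text{where}\quad \partial_t\Xi+\tfrac12|\nabla\Xi|^2+\beta\cdot\nabla\Xi=0 .\tag{13}$$
Put $\kappa=\frac12\min(1,\mu)$.

**Lemma 2.** *For $|b|,|z|\le r_0$, the functions $\Xi_t$ and $N_t$ exist and are smooth for all $t\ge0$. Both $\Xi_t$ and $\nabla\Xi_t$ vanish at $\phi_t(b)$, and*
$$\|\Xi_t-Q\|_{C^2}\le C|b|e^{-\kappa t},\qquad N_t\asymp e^{-t}.\tag{14}$$
*The $z$-derivatives of $\Xi_t$ and $\log N_t$ are bounded uniformly in $t$.*

*Proof.* Along a characteristic put $q=p+\nabla V$ and $k=p-\nabla W_+$. Since $q-k=\nabla Q$, the pair $w=(q,k)$ is a coordinate system on phase space. We have $H=\frac12|q|^2+\beta\cdot q=\frac12|k|^2+\beta_+\cdot k$. The characteristic that reaches $z$ at time $t$ therefore solves
$$\dot q=-(D\beta)^{\mathsf T}q,\quad \dot k=-(D\beta_+)^{\mathsf T}k,\qquad k(0)=-\nabla Q(b),\quad q(t)-k(t)=\nabla Q(z).\tag{15}$$

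The linear part is $\dot q=\operatorname{diag}(1,\mu)q$, $\dot k=-\operatorname{diag}(1,\mu)k$. Its Green's function for these boundary conditions is $O(e^{-2\kappa|\tau-\tau'|})$, uniformly in $t$. The remaining terms are cubic. The contraction principle, in the supremum norm and with exponential weights, gives a unique small solution. It is smooth in the data, and
$$|w(\tau)|\le C\big(|b|e^{-\kappa\tau}+|z|e^{-\kappa(t-\tau)}\big),\qquad |\partial_z^jw(\tau)|\le C_je^{-\kappa(t-\tau)}\quad(j\ge1).\tag{16}$$
The second bound follows by induction, since the differentiated problems have zero data at $\tau=0$. We carry this out on a ball somewhat larger than $r_0$, so that all subarcs are covered.

The function $\Xi_t=\Xi_0(b,z(0))+\frac12\int_0^t|q|^2d\tau$ solves (13), and $\nabla\Xi_t=q(t)$. The solution with $q\equiv0$ follows $\phi_\tau(b)$, which gives the vanishing statement.

Next, $\nabla(\Xi_t-Q)=k(t)$. The equation for $k$ gives $|k(\tau)|\le C|b|e^{-\kappa\tau}$. Its $z$-derivative has a forcing term $O(|k|\,|\partial_zw|)$ and zero initial data, so $|\partial_zk(t)|\le C|b|e^{-\kappa t}$. Evaluating at $\phi_t(b)$ bounds $\Xi_t-Q$ itself.

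Finally,
$$\log N_t=-\int_0^t\big[\operatorname{div}u+\tfrac12\Delta(\Xi_\tau-V)\big](z(\tau))\,d\tau .\tag{17}$$
At $O$ we have $\operatorname{div}u+\frac12\Delta W_+=1$. So the integrand is $1+O(|w(\tau)|^2+e^{-\kappa\tau})$. Now (16) gives the assertions about $N_t$. ∎

Write $\phi_t(b)=(\phi^x,\phi^y)$. Taylor's formula about this point gives
$$\Xi_t\ge c\,|z-\phi_t(b)|^2,\qquad \Xi_t=(1+o(1))\big[(x-\phi^x)^2+\mu(y-\phi^y)^2\big].\tag{18}$$
The second statement refers to the limit $t\to\infty$, $z\to0$.

### 5.2 Proof of Theorem 1

We first check that $U=W_0-V$ for $|z|\le4r_1$, at $\alpha_c$. Use the inequality $\frac12|\dot z-u|^2\ge p\cdot\dot z-H(z,p)$.

For a path to $O$ that stays in $|z|\le r_0$, the choice $p=-\nabla V$ gives action at least $V(z)$. Equality holds along $\phi_t$. For a path that leaves this disc, take $p=\theta\nabla\Lambda$, adding $c\,\dot z/|\dot z|$ in the annulus $r_0/2<|z|<r_0$. By (H1) the action is at least a positive constant depending on $r_0$, minus $O(r_1^2)$. This exceeds $V(z)$.

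Let $\zeta$ be a cutoff equal to $1$ for $|z|\le3r_1$ and supported in $|z|<4r_1$. Put
$$\Pi=\zeta\int\omega\,e^{-\Theta_0/\epsilon}d\xi .$$

*Decomposing the source.* For $z\in\mathcal R$, the difference $\Theta_0(\xi,z)-W(z)$ is the Taylor remainder at $\xi$ of the uniformly convex function $W_+-W$. It vanishes only at $\xi=z$, where its Hessian in $\xi$ is $\nabla^2(W_+-W)$. Laplace's method gives $\Pi=(f+O(\epsilon^{1/2}))G$ on $\mathcal R$.

For $z\notin\mathcal R$, (13) and (18) give
$$\Theta_0-U\ge cr_2^2-Cr_2^6-C|\alpha-\alpha_c|>0 ,$$
so that part of $\Pi$ is negligible. Combining this with (11) and (12), we obtain for $0\le x<r_1/8$
$$\rho_i=(1+o(1))\,\mathcal G_i(\Pi\mathbf 1_{x>0})+O(\mathcal G_i\mathfrak n).\tag{19}$$

*Propagating the packets.* Each packet $\pi_t=N_te^{-\Theta_t/\epsilon}$ satisfies
$$(\partial_t-L^*)\pi_t=-\tfrac\epsilon2(\Delta N_t/N_t)\,\pi_t=O(\epsilon)\,\pi_t .$$
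Let $I^\pm$ be $I$ with a factor $e^{\pm C\epsilon t}$ inserted. For large $C$, integration by parts in $t$ gives
$$PI^-\le\int\omega\,\pi_0\,d\xi\le PI^+ .$$
The orbits $\phi_t(b)$ stay in $|z|\le2r_1$. By (13) and (18), the commutators $[P,\zeta]I^\pm$ are therefore negligible. The maximum principle gives
$$\zeta I^--\mathcal G\mathfrak n\le\mathcal G\Pi\le\zeta I^++\mathcal G\mathfrak n .\tag{20}$$

Put $t_\epsilon=\kappa^{-1}\log\epsilon^{-1}$. For $t\ge t_\epsilon$, (14) shows that $\pi_t\asymp e^{-t}e^{-(W_0+\gamma+W_+)/\epsilon}$. So times beyond $2t_\epsilon$ contribute a fraction $O(\epsilon)$ of the integral, and
$$I^\pm=\big(1+O(\epsilon\log\epsilon^{-1})\big)I .$$
Also $\gamma=O(\xi_2^2)$, whence $I\ge\epsilon^Ce^{-(W_0+Cr^2)/\epsilon}$ for $|z|\le2r$. For small $r$, this is exponentially larger than the bound in (7).

It follows that $e=\mathcal G\Pi-I$ satisfies $|e|\le C\epsilon\log\epsilon^{-1}\,I$ and $|Pe|\le C\epsilon I$ near $O$. The function $I$ varies by a bounded factor on discs of radius $\epsilon$. Interior estimates therefore give $|\nabla e|\le C\log\epsilon^{-1}\,I$. Hence the odd part of $e$ is $O(\min(x,\epsilon)\log\epsilon^{-1})I_0$. By (7), the negligible terms obey the same bound. Substitution in (19) proves the theorem. ∎

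## 6. Scaling Behavior Near a Nascent Cusp

### 6.1 The packets at long times

We replace $(\xi_2,t)$ by $(a,s)$. Here $a=\xi_2/J(\xi_1)$, and $s\asymp e^{-t}$ solves $\dot s=-v(s)$ with $s(0)=\xi_1$. In this subsection $o(1)$ refers to the limit $t\to\infty$, $z\to0$, $a\to0$, $\alpha\to\alpha_c$.

By symmetry, $\beta^x=x(-1+O(|z|^2))$ and $\beta^y=y(-\mu+O(|z|^2))$. So $e^t\phi^x/b_1$ and $e^{\mu t}\phi^y/b_2$ are bounded below, and bounded in $C^1$ as functions of $(b,\alpha)$, uniformly in $t$. Evaluating them on the axis at $\alpha_c$, we find
$$\phi^x=(1+o(1))\,s,\qquad \phi^y=(1+o(1))\,as^\mu,\qquad \partial_a\phi^y=(1+o(1))\,s^\mu .\tag{21}$$
Away from the limit, the same relations hold up to bounded positive factors.

The amplitude satisfies
$$\omega N_t\,d\xi_2\,dt=(1+o(1))\,\frac{K_*\sqrt\mu}{\pi\epsilon}\,\chi_1'(\xi_1)\,da\,ds ,\tag{22}$$
and the left side is always at most $C\epsilon^{-1}\chi_1'\,da\,ds$.

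To prove (22), note that by (16) and (17) it suffices to take $a=0$, $\alpha=\alpha_c$ and $z=\phi_t(b)$. Along this orbit, $Z=\nabla^2\Xi_\tau$ obeys $\frac{d}{d\tau}\log\det Z=-\operatorname{tr}Z-2\operatorname{div}\beta$. Also
$$\tfrac12\Delta V=v'-\tfrac12w_2=-\tfrac{d}{d\tau}\log(vJK).$$
Therefore
$$N_t=\Big(\frac{\det Z_t}{\det Z_0}\Big)^{1/2}\frac{(vJK)(s)}{(vJK)(\xi_1)} .$$
Here $Z_0=\nabla^2(W_+-W)(\xi)$, $\det Z_t\to4\mu$, and $f=v\chi_1'$. Since $d\xi_2\,dt=J(\xi_1)\,da\,ds/v(s)$, we obtain (22).

When $\mu>\frac12$, the range of $y$ in Theorem 2 is much wider than $\epsilon^{1/2}$. The approximation (18) is then too crude, and we need the following refinement. Put $\mu'=1$ if $\mu>1$, and $\mu'=\mu-\frac14$ if $\frac12<\mu\le1$.

**Lemma 3.** *If $\mu>\frac12$, then*
$$\Theta_t=W_0+w_+(y)+\gamma-V(x,0)+\Xi_t\big(b,(x,0)\big)-m\,y\,\phi^y+O\big(y^2(x^2+s^{2\mu'})\big),\tag{23}$$
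*where $m$ is bounded and $m=2\mu+o(1)$.*

*Proof.* The off-diagonal entries of $D\beta$ and $D\beta_+$ are smooth multiples of $xy$. Also, $x$ is a smooth multiple of $q_1-k_1$, and $y$ of $q_2-k_2$. So along a solution of (15), each pair $(q_j,k_j)$ solves a *linear* system. Its matrix is $\operatorname{diag}(1,-1)$ for $j=1$, or $\operatorname{diag}(\mu,-\mu)$ for $j=2$, plus a smooth function of $w$ that is $O(|w|^2)$. By (16), these perturbations are small in $L^1(0,t)$.

The unperturbed Green's functions are $O(e^{-|\tau-\tau'|})$ and $O(e^{-\mu|\tau-\tau'|})$. A Neumann series therefore converges with the exact exponential weights. For $j=1$ it gives
$$|q_1|+|k_1|\le C\big(e^{-\tau}+|x|e^{-(t-\tau)}\big).$$
For $j=2$, split the solution into two parts, one for each boundary datum.

The part due to $Q_y(z)$ is $O(|y|e^{-\mu(t-\tau)})$, and has $k_2(0)=0$. The coefficient coupling $q_2$ into $\dot k_2$ is $O(|x(\tau)k_1(\tau)|)$. So this part contributes to $k_2(t)$ at most
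$$C|y|\int_0^te^{-2\mu(t-\tau)}\big(e^{-2\tau}+x^2e^{-2(t-\tau)}\big)d\tau\le C|y|\,(x^2+s^{2\mu'}).$$

The part due to $Q_y(b)$ contributes $Q_y(b)e^{-\mu t}$ times a bounded factor. This factor is a Lipschitz function of the perturbation in $L^1$, uniformly in $t$. By (16), it changes by $o(1)$ when $z$ is replaced by $\phi_t(b)$. At that point $q\equiv0$ and $k_2(t)=-Q_y(\phi_t(b))=-(2\mu+o(1))\phi^y$, of which the part due to $Q_y(z)$ is $o(\phi^y)$.

Since $Q_y(b)e^{-\mu t}\asymp\phi^y$, we conclude that
$$\partial_y(\Xi_t-Q)=k_2(t)=-\tilde m\,\phi^y+O\big(|y|(x^2+s^{2\mu'})\big),$$
with $\tilde m$ bounded and $\tilde m=2\mu+o(1)$. Integrate from $(x,0)$ to $(x,y)$. Then use (13), together with $Q(x,0)=V(x,0)$ and $W_+=w_+(y)+O(x^2y^2)$. ∎

### 6.2 Proof of Theorem 2

We may assume that $X,Y,D$ converge, and we allow $X$ either sign. Put $s=\epsilon^{1/2}\sigma$ and $a=\epsilon^{1/4}A$. By (1) and (H4),
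$$\gamma/\epsilon\to\mathcal E(A),\qquad \gamma/\epsilon\ge\tfrac14c_4A^4-C .$$
We show that $I$ is asymptotic to (4) with $F_i$ replaced by $e^{2X\sigma}$. In each case the $\xi_1$-integral contributes $\int\chi_1'=1$.

*The case $\mu=\frac12$.* By (13), (18) and (21),
$$(\Theta_t-W_0)/\epsilon\to\sigma^2-2X\sigma+\mu(Y-A\sigma^\mu)^2+\mathcal E(A).$$
The left side is at least $c(\sigma^2+A^4)-C$. Dominated convergence and (22) give the result.

*The case $\mu<\frac12$.* At fixed $s$, replace $a$ by the variable $\eta=(\phi^y-y)/\epsilon^{1/2}$. By (21), $da=(1+o(1))\,\epsilon^{1/2}s^{-\mu}d\eta$. Since $\ell\gg\epsilon^{1/2}$, we have $A\to Y/\sigma^\mu$ at fixed $\eta$. Thus
$$(\Theta_t-W_0)/\epsilon\to\sigma^2-2X\sigma+\mu\eta^2+\mathcal E(Y/\sigma^\mu).$$
The integrand is dominated by $C\sigma^{-\mu}e^{-c(\sigma^2+\eta^2)}$, which is integrable. Integrating out $\eta$ gives the result.

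*The case $\mu>\frac12$.* By the choice of $\mu'$, the remainder in (23) is $o(\epsilon)(1+\sigma^2)$. Also $(\phi^y)^2=o(\epsilon)$ at fixed $\sigma,A$. Hence
$$[\Theta_t-W_0-w_+(y)]/\epsilon\to\sigma^2-2X\sigma-2\mu YA\sigma^\mu+\mathcal E(A).$$
For domination, use (18) and Young's inequality:
$$|m\,y\,\phi^y|\le\tfrac18c_4a^4+C(|y|s^\mu)^{4/3}.\tag{24}$$
If $\mu<\frac32$, the last term is at most $C\epsilon\sigma^{4\mu/3}$, and $4\mu/3<2$. If $\mu\ge\frac32$, it is at most $C|y|^{4/3}s^2$, and $y\to0$. Either way, the scaled phase is at least $c(\sigma^2+A^4)-C$.

Theorem 1 now gives the assertion for $\rho_0$. For $\rho_1$ we must also control the cancellation as $X\to0$. By Lemma 2, $e^{CX^2}I$ is an integral of log-convex functions of $X$ when $C$ is large, so it is convex. Its normalized limit is smooth. Hence the $X$-derivatives converge as well, locally uniformly.

So $I_1$ is asymptotic to (4) uniformly down to $X=0$, and $I_1\asymp XI_0$. The additive error in Theorem 1 is $O(X\epsilon^{1/2}\log\epsilon^{-1})I_0=o(I_1)$. ∎

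### 6.3 Proof of Theorem 3

By Theorem 1, (14) and Laplace's principle, $\mathcal W_\alpha(z)$ exists. It is the minimum of $\Theta_t(\xi,(\pm x,y))$ over both signs, $\xi\in\operatorname{supp}f$ and $t\in[0,\infty]$.

Use the estimates of Section 6.2 with $h$ in place of $\epsilon$. The lower bounds confine the minimizers to bounded sets of $(\sigma,A)$. For $\mu\ge\frac12$, the scaled phases converge uniformly on such sets, which gives (5).

For $\mu<\frac12$, (18) and (21) give
$$\Xi_t/h\ge c\,h^{\mu-1/2}\big(Y-(1+o(1))A\sigma^\mu\big)^2 .$$
This forces the constraint in the limit, and (18) then gives the lower bound in (5). For the upper bound, choose $a$ so that $\phi^y=y$. When $Y=0$, take $a=0$ or $t=\infty$.

Finally, let $\mu\ge\frac32$, $x=0$ and $\alpha=\alpha_c$. By (23) and (24),
$$\Theta_t-W_0-w_+(y)\ge ca^4+\big(c-C|y|^{4/3}\big)s^2 .$$
For small $y$ the left side is thus nonnegative. It vanishes at $a=s=0$. ∎

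### 6.4 Consequences

- **The singularity index.** At $\alpha=\alpha_c$, Theorem 2 gives
$$\rho_0(O)\sim K_*e^{-W_0/\epsilon}\times\begin{cases}\pi^{-1/2}\,\Gamma\big(\frac{1-\mu}2\big)\,\epsilon^{-\mu/2},&\mu<\frac12,\\[3pt] \frac12(\mu/\pi)^{1/2}\,\Gamma(\frac14)\,(c_4\epsilon)^{-1/4},&\mu>\frac12 .\end{cases}$$
At $\mu=\frac12$ the power is $\epsilon^{-1/4}$. The index is therefore $\min(\mu/2,1/4)$. For the standard model, (3) makes every constant explicit.

- **The boundary layer.** Let $\mu>\frac12$ and $y=O(\epsilon^{1/2})$. Then $Y\to0$, and (4c) reduces to constant multiples of $e^{X^2-\mu y^2/\epsilon}$ and $\operatorname{erf}(X)\,e^{X^2-\mu y^2/\epsilon}$. These are the ordinary Kramers profiles. There is no parabolic cylinder function and no factor $|y|^{-1/3}$. For $\frac12<\mu<\frac32$, the anomalous profile first appears on the scale $\epsilon^{3/4-\mu/2}$.

- **A non-Gaussian regime.** For $\mu<\frac12$, the density spreads over the scale $\epsilon^{1/4+\mu/2}\gg\epsilon^{1/2}$. The exit flux is proportional to the density of $A\sigma^\mu$, where $A$ and $\sigma$ are independent with densities proportional to $e^{-\mathcal E(A)}$ and $\sigma e^{-\sigma^2}$. This is a critical counterpart of the Weibull exit laws of [3].

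- **The action on the separatrix.** Take $X=D=0$ and $Y=1$ in (5). At $\alpha_c$, as $y\to0$,
$$\mathcal W_{\alpha_c}(0,y)-W_0\sim C|y|^{4/(1+2\mu)}\qquad(\mu\le\tfrac12),$$
$$\mathcal W_{\alpha_c}(0,y)-W_0-w_+(y)\sim-C|y|^{4/(3-2\mu)}\qquad(\tfrac12<\mu<\tfrac32).$$
The second exponent is twice the caustic exponent $(3/2-\mu)^{-1}$ of [1].

- **The joint unfolding.** Let $\frac12<\mu<\frac32$ and $D>0$. Extended evenly in $X$, the limit (5) has a ridge at $X=0$ when some minimizer has $\sigma>0$. This happens for $|Y|>Y_c$ and not for $|Y|<Y_c$, where
$$2\mu Y_c=\inf_{\sigma,A>0}\frac{\sigma^2+\mathcal E(A)}{A\sigma^\mu}=\text{const}\times D^{3/2-\mu}.$$
The constant is positive for $\mu\ge1$, by Young's inequality. It is zero for $\mu<1$, as one sees by taking $\sigma=A\to0$. Both the exponent and the range $1\le\mu<\frac32$ agree with the formal prediction of [2] for the approach of two cusps to the saddle.

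In [1] the singularity index was identified with the exponent of the hopping rate. For comparison, we note that in the parameter range of Theorem 2,
$$\lambda_1\sim K_*\,(\nu_x\nu_y)^{1/2}\,\pi^{-3/2}\,\epsilon^{-1/4}e^{-W_0/\epsilon}\int_{\mathbb R}e^{-\mathcal E(A)}dA .\tag{25}$$
So the two exponents differ when $\mu<\frac12$. The exponent $1/4$ is familiar from gradient systems with a quartic saddle [11].

To prove (25), test the equation for $\rho_1$ against $\psi(X)$ times a cutoff to a large fixed disc. Here $\psi$ is smooth, $\psi(0)=0$, and $\psi=1$ for $X\ge1$. By (8), the cutoff contributes $O(e^{-(W_0+1)/\epsilon})$. What remains is an integral over the strip $0<X<1$. By (6) and (18)–(20), the part with $|y|>r$ is $O(e^{-(W_0+c)/\epsilon})$.

On the rest of the strip, Theorem 1, (18), (22) and dominated convergence give
$$\int\rho_1\,dy=K_*\epsilon^{1/4}e^{-W_0/\epsilon}\Big(\int e^{-\mathcal E}dA\Big)\big[e^{X^2}\operatorname{erf}X+o(1)\big],$$
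with the mass concentrated at $y\to0$. There $L\psi\to\frac12\psi''+X\psi'$, and
$$-\int_0^1\big(\tfrac12\psi''+X\psi'\big)e^{X^2}\operatorname{erf}X\,dX=\pi^{-1/2}.$$
Multiplying by $dx/dX=\epsilon^{1/2}$ and dividing by the mass in (9) gives (25).

## 7. Discussion

Formula (4c) shows where the argument of [1] goes astray. Take $D=0$. When $|Y|\sigma^\mu$ is large, Laplace's method replaces the $A$-integral by a multiple of
$$(|Y|\sigma^\mu)^{-1/3}\exp\big[C(|Y|\sigma^\mu)^{4/3}\big].$$
With $p_x=-2s$, this reproduces the nonpolynomial action and the singular transformed prefactor of [1]. It also reproduces their power of $\epsilon$, since
$$\epsilon^{-1/4}|Y|^{-1/3}=\epsilon^{-(\mu+1)/6}\,|y/\epsilon^{1/2}|^{-1/3}.$$
The parabolic cylinder functions arise if the exponential is then dropped. But that step requires $|Y|\sigma^\mu$ to be small. The two approximations have no common range of validity.

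The scaling regimes change at $\mu=\frac12$ and $\mu=\frac32$. The values $\frac34$ and $3$, which delimited the formal theory, play no role in (4). The variable $D$ supplies the Ginzburg criterion asked for in [1]: the critical window is $|\alpha-\alpha_c|=O(\epsilon^{1/2})$, for every $\mu$.

Three limitations should be noted. Our $o(1)$ has no explicit rate, because (9) was obtained by compactness. Theorem 3 concerns the least action, and does not describe the unphysical sheets of the Lagrangian manifold. Finally, Lemma 3 uses both reflection symmetries, so an asymmetric model would require a new computation of the diffraction function.
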